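\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\En{\mathcal{E}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\n}{{\bf n}}
\newcommand{\X}{{\bf X}}
\newcommand{\bb}{{\bf b}}

\title[Rapidly switching boundaries are Robin boundaries]{Rapidly switching boundaries are Robin boundaries:\\ a sharp estimate from the PDE and SDE perspectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Models of gated diffusion impose a boundary condition that changes at random between absorbing, reflecting, and partially absorbing. Their statistics solve a hierarchy of boundary value problems of growing dimension. We prove that fast switching reduces the whole hierarchy to one deterministic Robin problem. In a smooth bounded domain of any dimension, let the boundary reactivity be any time-stationary random field with values in $[0,\infty]$ that decorrelates in time $\eps$. Then the solution of the heat equation is within $C\eps^{1/4}$, in root mean square, of a Robin solution. The constant depends only on the domain, and not on the size, shape, motion, strength, or switching law of the gates. The exponent $1/4$ is optimal. The Robin coefficient is a mean flux divided by a mean concentration. We also give a necessary and sufficient condition for convergence to a prescribed Robin problem, compute the limiting coefficient for reversible Markov gates, and show that particles sharing a fast gate exit almost independently.
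\end{abstract}

\smallskip
\noindent\textbf{keywords.} randomly switching boundary, stochastic gating, Robin condition, quantitative homogenization, reflected Brownian motion.
\smallskip

\section{Introduction}

Diffusion toward a boundary that opens and closes at random is used to model ligand binding, channel transport, and insect respiration \cite{Law26,LMR,Szabo,ZS}. For Markovian switching, Lawley \cite{Law16} showed that the $M$-th moment of the concentration solves a boundary value problem (BVP) in $M$ copies of the domain, and that a matching hierarchy gives the exit statistics of $M$ particles. These BVPs are exact but can rarely be solved. It is therefore important to know when the switching boundary can be replaced by a fixed one, which fixed boundary to use, and how large the error is. For the mean on an interval with a two-state gate, Lawley and Keener \cite{LK} showed that fast switching can produce a Robin condition.

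This paper answers these questions for the heat equation in smooth domains with stationary, mixing gates. In section~\ref{pde} we consider
\[
\partial_t u=\Delta u\quad\text{in }U,\qquad \partial_\n u+k(\x,t)u=0\quad\text{on }\partial U,
\]
where $k$ is random and may take the values $0$ (Neumann) and $\infty$ (Dirichlet). We assume nothing about its dependence on $\x$, and we do not assume that it is Markovian. We prove that if $k$ decorrelates in time $\eps$, then some deterministic coefficient $\kappa(\x)$ has a Robin solution $u_\kappa$ satisfying
\[
\E\|u(t)-u_\kappa(t)\|_{L^2(U)}^2\le C(U)\sqrt{\eps}\,\|u(0)\|_\infty^2 .
\]
If $k$ has range of dependence $\eps$ in time, the bound holds for all $t\ge0$.

In section~\ref{particle} we study particles that are absorbed at the switching boundary. The main step of the proof is a pathwise identity which compares the first and last absorption events of a particle in a short time window. We deduce that the joint exit statistics of $M$ particles factorize up to an error of order $M\eps^{1/4}$. We also show by example that no deterministic model achieves a better exponent.

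The closest earlier results are the following. Moment equations were developed in \cite{BL,Law16}, and long-time behavior was studied in \cite{LMR}. Colantoni \cite{Col} proved averaging in general domains when a fixed Markov chain of \emph{finite} reactivities is accelerated. Anagnostakis and Colantoni \cite{AC} obtained rates in that regime, also allowing sticky boundaries. The exponent $1/4$ and its sharpness for local time averages appear in their work. In both papers the effective coefficient is the average of $k$, and the estimates depend on an upper bound for $k$. They therefore exclude Dirichlet gates, for which the average of $k$ is infinite. Deterministic Dirichlet--Neumann patterns were homogenized in \cite{FL,FHY}. To our knowledge, no estimate uniform over gate geometries and gating laws was known. We borrow two ideas from elliptic theory. Dal Maso and Garroni \cite{DG}, following Cioranescu and Murat \cite{CM}, identify the limit of Dirichlet problems in perforated domains from the solution with unit source; our formula for $\kappa$ is an averaged version of theirs. Our boundary layer estimate adapts the translation method of Savar\'e \cite{Sav}.

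Each of sections~\ref{pde} and \ref{particle} ends with examples. A short discussion follows, and an appendix contains the heat kernel estimates.

\section{PDE perspective}\label{pde}

\subsection{The effective boundary condition}
Let $U\subset\R^d$, $d\ge1$, be a bounded connected open set with $C^\infty$ boundary, surface measure $dS$, and outward normal $\n$. We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the norm and inner product of $L^2(U)$. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $U$.

An \emph{environment} is a random measurable function $k:\partial U\times\R\to[0,\infty]$, defined up to $dS\,dt$-null sets, whose law is invariant under time shifts. Given $f\in L^\infty(U)$, consider
\begin{equation}\label{main}
\partial_t u=\Delta u\ \text{ in }U,\qquad \partial_\n u+ku=0\ \text{ on }\partial U,\qquad u(\cdot,0)=f .
\end{equation}
If $k$ is bounded by a deterministic constant, then $u$ is the weak solution. In general, $u$ is the limit as $R\to\infty$ of the solutions for $k\wedge R$; this limit is monotone when $f\ge0$. We put $\bar u=\E u$. If $k$ is a deterministic function $\kappa$ of $\x$ alone, we denote the solution by $u_\kappa$.

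We measure memory by the usual $\beta$-mixing coefficient. Let $k^-$ and $k^+$ be the restrictions of $k$ to times before $0$ and after $s$. Then $\beta(s)$ is the total variation distance between the law of $(k^-,k^+)$ and the product of its marginals. Thus, if $\tilde k$ is an independent copy of $k$ and $\Xi$ is bounded and measurable,
\begin{equation}\label{mix}
\big|\E\,\Xi(k^-,k^+)-\E\,\Xi(k^-,\tilde k^+)\big|\le2\beta(s)\sup|\Xi| .
\end{equation}
Truncating $k$ does not increase $\beta$.

To define the effective coefficient, let $w$ be the bounded solution of
\begin{equation}\label{w}
-\partial_t w=\Delta w-w+1\ \text{ in }U\times\R,\qquad \partial_\n w+kw=0\ \text{ on }\partial U\times\R,
\end{equation}
again defined by truncation if $k$ is unbounded. The value $w(\x,t)\in[0,1]$ is the probability that a particle released at $(\x,t)$ outlives a unit exponential clock. By stationarity, $\bar w=\E w$ does not depend on $t$. For bounded $k$, neither does $j=\E[kw]$, and averaging the weak form of \eqref{w} gives
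\begin{equation}\label{wbar}
(1-\Delta)\bar w=1\ \text{ in }U,\qquad \partial_\n\bar w=-j\ \text{ on }\partial U .
\end{equation}
In this case $\bar w>0$ on $\bar U$, and we define the bounded function
\begin{equation}\label{kappa}
\kappa(\x)=\frac{j(\x)}{\bar w(\x)}=\frac{\E[k(\x,t)w(\x,t)]}{\E[w(\x,t)]},\qquad \x\in\partial U .
\end{equation}
Write $w_\kappa$ for the solution of \eqref{w} in the static environment $\kappa$. By \eqref{wbar} and uniqueness for the Robin problem,
\begin{equation}\label{same}
w_\kappa=\bar w .
\end{equation}

\begin{theorem}[Effective Robin condition]\label{thm1}
There is a constant $C$, depending only on $U$, with the following property. For every environment $k$ and every $\eps\in(0,1]$ there is a deterministic bounded function $\kappa:\partial U\to[0,\infty)$ such that
\begin{equation}\label{bound}
\E\|u(t)-u_\kappa(t)\|^2\le C\sqrt\eps\,\|f\|_\infty^2
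\end{equation}
for all $f\in L^\infty(U)$ and all $t\ge0$ satisfying $(1+t)\beta(\eps)\le\eps^2$. If $k$ is bounded, one can take $\kappa$ from \eqref{kappa}. In general, one can take the coefficient \eqref{kappa} of $k\wedge R$ for any sufficiently large $R$.
\end{theorem}

\begin{remark}\label{rem1}
If $\beta(\eps)=0$, then \eqref{bound} holds for all times. Example~\ref{sharp} shows that its order is then optimal. If $\beta(s)\le Ne^{-\gamma s}$ and $\gamma$ is large, we may take $\eps=\gamma^{-1}\log\big((1+t)N\gamma^2\big)$. This covers $N$ independent two-state gates of arbitrary shapes and positions, each relaxing at rate at least $\gamma$.
\end{remark}

\begin{remark}
Exchanging one factor at a time, \eqref{bound} shows that the $M$-th moment $\E\prod_{m=1}^Mu(\x_m,t)$ differs from $\prod_{m=1}^Mu_\kappa(\x_m,t)$ by at most $CM|U|^{(M-1)/2}\|f\|_\infty^M\eps^{1/4}$ in $L^2(U^M)$.
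\end{remark}

\begin{remark}
Respiration models use the condition $\partial_\n u=k(a-u)$ with a smooth ambient concentration $a(\x)$. Extend $a$ to $\bar U$ with $\partial_\n a=0$, and apply Duhamel's formula to $u-a$, which has source $\Delta a$. By stationarity, the same $\kappa$ gives root mean square error at most $C\eps^{1/4}(\|f-a\|_\infty+t\|\Delta a\|_\infty)$.
\end{remark}

The next theorem shows that the single function $\bar w$ determines every fast switching limit. It needs no rate of mixing.

\begin{theorem}[Convergence criterion]\label{thm2}
Let $k_m$ be environments such that $\beta_m(s)\to0$ for each $s>0$. Say that $u_m$ \emph{converges} if, for every bounded $f$, $u_m(t)$ converges in mean square in $L^2(U)$, locally uniformly in $t$.
\begin{enumerate}
\item Every subsequence has a further subsequence along which $u_m$ converges. The limit is deterministic and is a limit of Robin solutions.
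\item For measurable $\kappa:\partial U\to[0,\infty]$, $u_m$ converges to $u_\kappa$ if and only if $\bar w_m\to w_\kappa$ in $L^1(U)$.
\end{enumerate}
\end{theorem}

Both theorems follow by comparison with an equation that depends on the environment only through $\bar w$. Let $P_t$ be the Neumann heat semigroup, with kernel $p_t$. For $0<h\le h_0$, where $h_0=h_0(U)$ is fixed in section~\ref{aux}, set
\begin{equation}\label{H}
\delta=\sqrt h,\qquad W=P_h\bar w,\qquad V=\frac{1-W+\Delta W}{W},\qquad H=-\Delta+V,
\end{equation}
where $H$ has Neumann boundary conditions. We will see that $W\ge c\delta$ and $V\ge0$. Since $P_h$ is smoothing, it follows that for fixed $h$,
\begin{equation}\label{cont}
\bar w_m\to\bar w\text{ in }L^1(U)\quad\Longrightarrow\quad V_m\to V\text{ uniformly on }\bar U .
\end{equation}
In the next two propositions, $k$ is any environment and
\begin{equation}\label{hyp}
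\|f\|_\infty\le1,\qquad (1+t)\beta(h/2)\le h^2 .
\end{equation}

\begin{proposition}\label{propvar}
Under \eqref{hyp}, $\E\|u(t)-\bar u(t)\|^2\le C\delta$.
\end{proposition}

\begin{proposition}\label{propmean}
Under \eqref{hyp}, $\|\bar u(t)-e^{-tH}f\|^2\le C\delta$.
\end{proposition}

We prove these in section~\ref{particle}. By truncation and \eqref{cont}, it is enough to do so for bounded $k$, since the constants do not depend on the bound.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\|f\|_\infty\le1$ and $h=2\eps$. The claim is trivial if $h>h_0$, so assume $h\le h_0$. Suppose first that $k$ is bounded. By \eqref{same}, the environments $k$ and $\kappa$ have the same operator $H$, and $\kappa$ has $\beta\equiv0$. Proposition~\ref{propmean} therefore places both $\bar u(t)$ and $u_\kappa(t)$ within $C\delta^{1/2}$ of $e^{-tH}f$. Proposition~\ref{propvar} then gives \eqref{bound}.

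For general $k$, let $\bar w_R$, $V_R$, $H_R$, $\kappa_R$ correspond to $k\wedge R$. Then $\bar u(t)$ is within $C\delta^{1/2}$ of $e^{-tH}f$, and $u_{\kappa_R}(t)$ is within $C\delta^{1/2}$ of $e^{-tH_R}f$. It remains to show that $\sup_t\|e^{-tH_R}-e^{-tH}\|\to0$. We have $\bar w_R\downarrow\bar w$, so $V_R\to V$ uniformly. If $V\not\equiv0$, then $H,H_R\ge\lambda$ for some $\lambda>0$ and all large $R$, and Duhamel's formula gives the bound $te^{-\lambda t}\|V_R-V\|_\infty$. If $V\equiv0$, then $W\equiv1$, so $\bar w_R=\bar w\equiv1$ and $H_R=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The functions $\bar w_m$ are uniformly bounded and solve $(1-\Delta)\bar w_m=1$ in $U$, so they are precompact in $L^1(U)$. Suppose that $\bar w_m\to w_*$, and let $H_h$ be the operator \eqref{H} built from $w_*$. For fixed $h$ and $T$, condition \eqref{hyp} holds on $[0,T]$ once $m$ is large. The propositions and \eqref{cont} give
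\[
\limsup_{m\to\infty}\ \sup_{t\le T}\E\|u_m(t)-e^{-tH_h}f\|^2\le C\sqrt h\,\|f\|_\infty^2 .
\]
Hence $e^{-tH_h}f$ is Cauchy as $h\to0$, and $u_m$ converges to its limit. This is a limit of Robin solutions, by Theorem~\ref{thm1} with $\eps=\eps_m\to0$ slowly enough. If $w_*=w_\kappa$, then Proposition~\ref{propmean} for the static environment $\kappa$ identifies the limit as $u_\kappa$.

Conversely, duality between \eqref{main} and \eqref{w} gives $\<f,\bar w_m\>=\int_0^\infty e^{-t}\<\bar u_m(t),1\>\,dt$. So if $u_m\to u_\kappa$, then $\bar w_m\to w_\kappa$ weakly, and by precompactness in $L^1(U)$.
\end{proof}

\subsection{Estimates for the comparison equation}\label{aux}
In this subsection $k$ is bounded. Let $\ell(\x)=\operatorname{dist}(\x,\partial U)$, and choose $\ell_0>0$ so that $\ell$ is smooth on $\{\ell\le2\ell_0\}$. Let $\bb=\vartheta(\ell)\nabla\ell$, where $\vartheta\ge0$ is smooth, equals $1$ on $[0,\ell_0]$, and vanishes on $[2\ell_0,\infty)$. For $0\le r\le\ell_0$, the flow $\Phi_r$ of $\bb$ is a diffeomorphism from $\bar U$ onto $\{\ell\ge r\}$, and its Jacobian matrix is within $Cr$ of the identity. We take $h_0=\min(\ell_0^2,1/2)$.

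Call a positive Lipschitz function $\rho$ on $\bar U$ \emph{slowly varying} if $|\nabla\rho|\le C\rho/\delta$. Such a function satisfies $\rho(\y)\le e^{C|\x-\y|/\delta}\rho(\x)$, so the Gaussian bounds \eqref{gauss} give
\begin{equation}\label{slow}
c\rho\le P_s\rho\le C\rho,\qquad 0\le s\le2h .
\end{equation}

Write $P_sj(\x)=\int_{\partial U}p_s(\x,\y)j(\y)\,dS(\y)$ and $j_0=\int_{\partial U}j\,dS$. From \eqref{wbar},
\begin{equation}\label{rep}
P_a\bar w=1-e^a\int_a^\infty e^{-s}P_sj\,ds,\qquad a\ge0 .
\end{equation}
Consequently $W$ is smooth on $\bar U$, $\partial_\n W=0$, and
\begin{equation}\label{facts}
V=\frac{P_hj}{W}\ge0,\qquad HW=1-W\ge cj_0,\qquad \int_U(1-W)=j_0\le|U| .
\end{equation}

\begin{lemma}\label{lemW}
We have $W\ge c\max(\ell,\delta)$, $|\nabla W|\le CW/\delta$, and $\bb\cdot\nabla W\ge-CW$.
\end{lemma}

\begin{proof}
The function $\bar w$ dominates the solution of $(1-\Delta)w_D=1$ with zero Dirichlet data, so $\bar w\ge c\ell$ by Hopf's lemma. Since $\bar w\ge0$ and $|\Delta\bar w|\le1$, the interior gradient estimate gives
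\begin{equation}\label{interior}
|\nabla\bar w|\le C(\bar w/\ell+\ell)\le C\bar w/\ell .
\end{equation}
Thus $\tilde w=\bar w\circ\Phi_\delta$ is slowly varying, and $\tilde w\ge c\max(\ell,\delta)$. By \eqref{interior}, $\bar w\ge c\tilde w(\x)$ on the ball of radius $\delta/2$ about $\Phi_\delta(\x)$. On that ball $p_h(\x,\cdot)\ge c\delta^{-d}$. Hence $W\ge c\tilde w$, which proves the first claim.

By \eqref{rep}, Lemma~\ref{lemker} in the Appendix, and $j_0\le|U|$, we have $\bb\cdot\nabla P_a\bar w\ge-C\ell$ for $0\le a\le1$. Taking $a=h$ gives the third claim. Taking $a=0$ gives $\bb\cdot\nabla\bar w\ge-C\bar w$, and so $\bar w\le C\tilde w$. Therefore
\[
|\nabla W(\x)|\le C\delta^{-d-1}\int_Ue^{-c|\x-\y|^2/h}\,\tilde w(\y)\,d\y\le C\tilde w(\x)/\delta\le CW(\x)/\delta .\qedhere
\]
\end{proof}

A solution of the comparison equation can have its energy concentrated near the gates. The next lemma shows that this concentration disappears after division by $W$.

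\begin{lemma}\label{lemlayer}
Let $v\in C^\infty(\bar U)$ satisfy $\partial_\n v=0$. Put $\varphi=v/W$, $\En=\<Hv,v\>$, and $q=Hv-(1-W)\varphi$. Then
\begin{gather}
-\operatorname{div}(W^2\nabla\varphi)=Wq,\qquad \|W\nabla\varphi\|^2\le\En,\qquad\|q\|\le\|Hv\|+C\sqrt\En,\label{q}\\
\int_{\{\ell<r\}}W^2|\nabla\varphi|^2\le Cr\big(\En+\|Hv\|\sqrt\En\big)\qquad\text{for all }r>0 .\label{layer}
\end{gather}
\end{lemma}

\begin{proof}
The equation in \eqref{q} follows from $HW=1-W$. Multiplying it by $\varphi$ gives
\[
\En=\int_UW^2|\nabla\varphi|^2+\int_UW(1-W)\varphi^2 .
\]
Let $a$ be the average of $\varphi$ over $U$. The weighted Poincar\'e inequality of Boas and Straube \cite{BS}, valid in bounded Lipschitz domains, states that $\|\varphi-a\|\le C\|\ell\nabla\varphi\|$. Hence $\|\varphi-a\|^2\le C\En$. By \eqref{facts} and $\int_UW\ge c$,
\[
a^2j_0\le C\int_UW(1-W)a^2\le C\En+C\|\varphi-a\|^2\le C\En .
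\]
So $\|(1-W)\varphi\|^2\le2\|\varphi-a\|^2+2a^2j_0\le C\En$, which proves \eqref{q}.

The bound \eqref{layer} is immediate for $r>\ell_0$. For $r\le\ell_0$, let $\varphi_r=\varphi\circ\Phi_r$. Lemma~\ref{lemW} gives $W\le e^{Cr}\,W\circ\Phi_r$. Changing variables, we obtain
\[
\int_UW^2|\nabla\varphi_r|^2\le(1+Cr)\int_{\{\ell>r\}}W^2|\nabla\varphi|^2
\]
and
\[
\|W(\varphi_r-\varphi)\|\le C\int_0^r\|W\,(\nabla\varphi)\circ\Phi_s\|\,ds\le Cr\sqrt\En .
\]
On the other hand, convexity and the equation in \eqref{q}, with $\partial_\n\varphi=0$, give
\[
\int_UW^2|\nabla\varphi_r|^2\ge\int_UW^2|\nabla\varphi|^2+2\int_UWq\,(\varphi_r-\varphi).
\]
Comparing the upper and lower bounds yields $\int_{\{\ell<r\}}W^2|\nabla\varphi|^2\le Cr(\En+\|q\|\sqrt\En)$.
\end{proof}

\subsection{PDE examples}

\begin{example}[Markovian switching]\label{markov}
Let $J(t)$ be a stationary irreducible Markov chain on a finite set $I$, with generator $Q=(q_{il})$ and invariant law $\pi$. Let $k(\x,t)=k_{J(t)}(\x)$, with each $k_i$ bounded. The functions $w_i(\x)=\E[w(\x,t)\mid J(t)=i]$ solve
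\begin{equation}\label{bvp}
(1-\Delta)w_i-\sum_{l\in I}q_{il}w_l=1,\qquad\partial_\n w_i+k_iw_i=0 .
\end{equation}
This is a Laplace transform of the one-particle survival problem at the bottom of the hierarchy in \cite{Law16}. Formula \eqref{kappa} becomes
\[
\kappa=\frac{\sum_i\pi_ik_iw_i}{\sum_i\pi_iw_i}.
\]
So one steady BVP in $U$ determines the moments of every order, up to the error in Theorem~\ref{thm1}.
\end{example}

\begin{example}[A Dirichlet gate with several states]
Suppose now that $J$ is reversible with spectral gap $\gamma$. Let $\Gamma\subset\partial U$ be closed, and let $I_o$ be a nonempty proper subset of $I$. Set $k_i=\infty$ on $\Gamma$ for the open states $i\in I_o$, and $k_i=0$ otherwise. Define
\begin{equation}\label{kQ}
\kappa_Q=\min\Big\{\<\eta,\sqrt{-Q}\,\eta\>_\pi\ :\ \eta\in\R^I,\ \<\eta,1\>_\pi=0,\ \eta_i=1\text{ for }i\in I_o\Big\}.
\end{equation}
We claim that, along any sequence of generators on $I$ with $\gamma\to\infty$ and $\kappa_Q\to\kappa_0\in[0,\infty]$, the solution converges in mean square to $u_\kappa$, where $\kappa=\kappa_0$ on $\Gamma$ and $\kappa=0$ elsewhere.

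Since $\beta(s)\le|I|^{1/2}e^{-\gamma s}$, Theorem~\ref{thm2} reduces the claim to $\bar w\to w_\kappa$. Write $w_i=\phi-z_i$ with $\<z,1\>_\pi=0$. Let $\hat z_l$ be the coefficients of $z$ in an orthonormal eigenbasis of $-Q$, with eigenvalues $\gamma_l\ge\gamma$. By reversibility, \eqref{bvp} is an Euler--Lagrange equation. Removing the truncation, we find that $(\bar w,z)$ minimizes
\[
\mathcal J(\phi)+\sum_l\int_U\big(|\nabla\hat z_l|^2+(1+\gamma_l)\hat z_l^2\big),\qquad\mathcal J(\phi)=\int_U\big(|\nabla\phi|^2+\phi^2-2\phi\big),
\]
subject to $z_i=\phi$ on $\Gamma$ for $i\in I_o$. The divergence theorem applied to $\hat z_l^2\bb$ shows that the $l$-th integral is at least $(1-C\gamma^{-1/2})\sqrt{\gamma_l}\int_{\partial U}\hat z_l^2\,dS$. So the sum is at least $(1-o(1))\kappa_Q\int_\Gamma\phi^2\,dS$.

For an upper bound when $\kappa_0<\infty$, take $\phi$ smooth and $z=\phi\,\theta\,e^{-\ell\sqrt{-Q}}\eta$, where $\eta$ attains \eqref{kQ} and $\theta$ is a smooth cutoff equal to $1$ on $\Gamma$. The sum is then $\kappa_Q(\int_{\partial U}\phi^2\theta^2\,dS+o(1))$, and we may shrink the support of $\theta$ to $\Gamma$. When $\kappa_0=\infty$, take $z=0$ and any $\phi\in H^1(U)$ vanishing on $\Gamma$. The minimizers $\bar w$ are bounded in $H^1(U)$ and the trace map is compact. Hence each weak limit minimizes $\mathcal J(\phi)+\kappa_0\int_\Gamma\phi^2\,dS$, and so equals $w_\kappa$.

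For two states with opening rate $\lambda_+$ and closing rate $\lambda_-$,
\[
\kappa_Q=\frac{\lambda_+}{\lambda_-}\sqrt{\lambda_++\lambda_-}.
\]
This extends the limit of \cite{LK} from the mean on an interval to the random solution in any dimension. Accelerating a fixed chain sends $\kappa_Q$ to infinity, so such a gate acts as if it were always open.
\end{example}

\section{Particle perspective}\label{particle}

\subsection{Joint exit statistics}
Let $\X$ be reflected Brownian motion in $\bar U$ with generator $\Delta$, independent of $k$. Thus $d\X_t=\sqrt2\,d{\bf B}_t-\n(\X_t)\,dK_t$, and the local time $K$ satisfies
\[
\EE_\x\int_0^t\phi(\X_s,s)\,dK_s=\int_0^t\int_{\partial U}p_s(\x,\y)\phi(\y,s)\,dS(\y)\,ds .
\]
We write $\EE$ for integration over the stationary two-sided process whose marginal is Lebesgue measure on $U$. This path measure has mass $|U|$ and is invariant under time reversal. The symbol $\E$ continues to denote the average over $k$. Put $dA_s=k(\X_s,s)\,dK_s$, let $A(s,t)$ be its integral over $[s,t]$, and define
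\[
F_t=f(\X_0)e^{-A(0,t)},\qquad Z_t=\int_t^\infty e^{-(s-t)-A(t,s)}\,ds\in[0,1].
\]
The Feynman--Kac formula (see \cite{Pap}) reads
\begin{equation}\label{FK}
u(\x,t)=\EE[F_t\mid\X_t=\x],\qquad w(\x,t)=\EE[Z_t\mid\X_t=\x].
\end{equation}
A particle exits when $A(0,t)$ first exceeds an independent unit exponential variable.

\begin{theorem}[Factorization of exit statistics]\label{thm3}
Let $M$ particles start independently with probability density $f\in L^\infty(U)$ and move independently in the same environment. Let $\tau_1,\dots,\tau_M$ be their exit times, and let $\eps$ and $\kappa$ be as in Theorem~\ref{thm1}. If $(1+t_m)\beta(\eps)\le\eps^2$ for each $m$, then for all Borel sets $B_m\subset U$,
\[
\Big|\P\big(\tau_m>t_m,\ \X^{m}_{t_m}\in B_m\text{ for all }m\big)-\prod_{m=1}^M\int_{B_m}u_\kappa(\x,t_m)\,d\x\Big|\le CM\|f\|_\infty\,\eps^{1/4}.
\]
\end{theorem}

\begin{proof}
Given $k$, the particles are independent, so by \eqref{FK} the probability equals $\E\prod_m\int_{B_m}u(\x,t_m)\,d\x$. All factors lie in $[0,1]$. Exchange them one at a time and apply \eqref{bound}.
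\end{proof}

It remains to prove the two propositions, and until section~\ref{sde} we assume that $k$ is bounded. Let $T(s,a)$ be the event that $\X$ visits $\partial U$ during $[s,s+a]$. To do so from $\x$, the particle must leave a ball of radius $\ell(\x)$, so $\PP_\x(T(0,a))\le Ce^{-\ell(\x)/\sqrt a}$. With \eqref{gauss}, this gives
\begin{equation}\label{touch}
\EE\,1_{T(s,a)}\le C\sqrt a,\qquad\PP_\x(T(s,a))\le C\sqrt a\,(1+s^{-1/2}).
\end{equation}
For $i\ge0$, the mass lost in the $i$-th time block is described by
\[
\xi_i=e^{-A(0,ih)}-e^{-A(0,(i+1)h)}\in[0,1],\qquad\mu_i=\E\EE\,\xi_i .
\]
By stationarity, $\mu_i=\E\EE[e^{-A(-ih,0)}(1-e^{-A(0,h)})]$, which is nonincreasing in $i$. Also $\mu_0+\dots+\mu_i\le\EE\,1_{T(0,(i+1)h)}$. Therefore
\begin{equation}\label{mu}
\mu_i\le\frac{C\delta}{\sqrt{i+1}},\qquad\sum_{i\ge0}\mu_i\le|U| .
\end{equation}

\subsection{Fluctuations}

\begin{proof}[Proof of Proposition~\ref{propvar}]
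Let $n=\lceil t/h\rceil$, and let $\mathcal H_i$ be generated by $k$ on the time interval $[0,ih]$. Then $u(t)-\bar u(t)=\sum_{i=0}^{n-1}\Pi_iu(t)$, where $\Pi_i=\E[\,\cdot\mid\mathcal H_{i+1}]-\E[\,\cdot\mid\mathcal H_i]$ are mutually orthogonal projections.

Let $u^i$ be the solution at time $t$ when $k$ is replaced by $0$ during $[ih,(i+2)h]$. It is a function of $k$ on $[0,ih]$ and of $k$ after $(i+2)h$. Averaging over the second argument alone gives an $\mathcal H_i$-measurable function $y^i$. By \eqref{mix}, at each point $\x$,
\[
\E\big|\E[u^i\mid\mathcal H_{i+1}]-y^i\big|\le2\beta(h).
\]
Since $\Pi_iy^i=0$ and $|u^i|,|y^i|\le1$, it follows that $\E\|\Pi_iu^i\|^2\le C\beta(h)$. Hence
\[
\E\|u(t)-\bar u(t)\|^2\le2\sum_{i=0}^{n-1}\E\|u(t)-u^i\|^2+Cn\beta(h),
\]
and $n\beta(h)\le h$ by \eqref{hyp}. Next, \eqref{FK} gives
\[
|u(\x,t)-u^i(\x)|\le\EE\big[e^{-A(0,ih)}\big(1-e^{-A(ih,\,t\wedge(i+2)h)}\big)\,\big|\,\X_t=\x\big].
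\]
Thus $\E\|u(t)-u^i\|_{L^1}\le\mu_i+\mu_{i+1}\le2\mu_i$. Time reversal and \eqref{touch} give $\|u(t)-u^i\|_\infty\le C(\delta+(n-i)^{-1/2})$. By \eqref{mu},
\[
\sum_{i=0}^{n-1}\E\|u(t)-u^i\|^2\le C\delta\sum_i\mu_i+C\delta\sum_{i=0}^{n-1}\frac1{\sqrt{(i+1)(n-i)}}\le C\delta .\qedhere
\]
\end{proof}

\subsection{The mean}
The following lemma is the only place where mixing enters the estimate of the mean. Let $\mathcal F_s$ be the filtration of $\X$.

\begin{lemma}\label{lemdec}
Assume \eqref{hyp}, with $t$ a multiple of $h$. Let $Y_s$, $0\le s\le t$, be a continuous $\mathcal F_s$-adapted process that does not depend on $k$ and satisfies $\EE\sup_s|Y_s|\le C/\delta$. Put $G_s=Y_se^{-A(0,s)}$. Then
\begin{align}
\E\EE\int_0^tG_sZ_{s+h}\,dA_s&=\E\EE\int_0^tG_sW(\X_s)\,dA_s+O(\delta),\label{dec1}\\
\E\EE\int_h^{t+h}G_{r-h}Z_r\,dA_r&=\E\EE\int_0^tG_sP_hj(\X_s)\,ds+O(\delta).\label{dec2}
\end{align}
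\end{lemma}

\begin{proof}
Split $[0,t]$ into $2t/h$ intervals $[a,a+h/2]$, and consider the part of each left side in which $s$, or $r-h$, lies in one such interval. The factors $G_s\,dA_s$ and $G_{r-h}$ depend on $k$ before time $a+h/2$. The factors $Z_{s+h}$ and $Z_r\,dA_r$ depend on $k$ after time $a+h$. The definition of $Z$ gives
\begin{equation}\label{dZ}
dZ_r=Z_r\,dA_r+(Z_r-1)\,dr,
\end{equation}
so $\int Z_r\,dA_r\le2$ on an interval of length $h/2$. Also $\int_0^\infty e^{-A(0,s)}dA_s\le1$. Hence the $\EE$-integral of each part is at most $C/\delta$, whatever the two pieces of environment are. By \eqref{mix}, replacing the later piece by an independent copy $\tilde k$ costs at most $C\beta(h/2)/\delta$. The total cost is at most $Ct\beta(h/2)/(h\delta)\le C\delta$.

After this replacement, condition $\tilde Z_{s+h}$ on $\mathcal F_s$ and average over $\tilde k$. By \eqref{FK} the result is $P_h\bar w(\X_s)=W(\X_s)$, which gives \eqref{dec1}. Similarly, conditioning $\tilde Z_r$ on $\mathcal F_r$ and averaging over $\tilde k$ replaces $\tilde Z_r\,d\tilde A_r$ by $j(\X_r)\,dK_r$. Finally,
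\[
\EE\int_{a+h}^{a+3h/2}G_{r-h}\,j(\X_r)\,dK_r=\EE\int_a^{a+h/2}G_sP_hj(\X_s)\,ds .
\]
For adapted step processes $G$ this is the Markov property, and the general case follows by approximation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmean}]
\emph{Step 1: short times.} We first show that
\begin{equation}\label{short}
\|\bar u(s+a)-e^{-aH}\bar u(s)\|\le C\delta^{1/2},\qquad s\ge0,\quad0\le a\le2h .
\end{equation}
Both functions are bounded by $1$, so it suffices to show that each is within $C\delta$ of $P_a\bar u(s)$ in $L^1(U)$. For the first, this follows from \eqref{FK} and \eqref{touch}. For the second, Duhamel's formula bounds the distance by $a\int_UV$, and $\int_UV\le Cj_0/\delta$ by \eqref{facts} and Lemma~\ref{lemW}. In view of \eqref{short}, we may assume that $t=nh$ with an integer $n\ge3$.

\emph{Step 2: duality.} Fix $g\in L^2(U)$ with $\|g\|=1$, and for $0\le s\le t$ put
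\[
v(s)=e^{-(t-s)H}g,\qquad\varphi(s)=v(s)/W,\qquad\Theta(s)=\<\bar u(s),v(s)\>=\E\EE[F_s\,v(\X_s,s)].
\]
We must show that $|\Theta(t)-\Theta(0)|\le C\delta^{1/2}$. Let $\chi$ be continuous, equal to $1$ on $[h,t-2h]$, equal to $0$ outside $[0,t-h]$, and linear on the two remaining intervals. Set $\Psi(\x,s)=\chi(s)\varphi(\x,s)$, extended by zero to all $s\in\R$, and $\psi_s=\Psi(\X_s,s)$. We have $|v(s)|\le P_{t-s}|g|$, and $P_{t-s}|g|(\X_s)$ is a martingale. Doob's inequality and $W\ge c\delta$ therefore give
\begin{equation}\label{sup}
\EE\sup_s|\psi_s|\le C/\delta .
\end{equation}

By \eqref{short}, $\Theta$ changes by $O(\delta^{1/2})$ on any interval of length $2h$. Hence
\[
\Theta(t)-\Theta(0)=-\int_0^t\chi'\Theta\,ds+O(\delta^{1/2})=\int_0^t\chi\,d\Theta+O(\delta^{1/2}).
\]
The function $v$ is smooth for $s<t$, with $\partial_sv+\Delta v=Vv=\varphi P_hj$ and $\partial_\n v=0$. It\^o's formula, followed by Lemma~\ref{lemdec} with $Y_s=f(\X_0)\psi_s$, gives
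\[
\int_0^t\chi\,d\Theta=\E\EE\int_0^t\psi_sF_s\big(P_hj(\X_s)\,ds-W(\X_s)\,dA_s\big)=-\E\EE\,D+O(\delta),
\]
where
\[
D=\int_0^t\psi_sF_sZ_{s+h}\,dA_s-\int_h^{t+h}\psi_{r-h}F_{r-h}Z_r\,dA_r .
\]

\emph{Step 3: first and last absorption.} Think of $dA$ as the rate of absorption events. Both terms of $D$ count paths whose absorption events all lie in a window of length $h$. The first term labels such a path by its first event, and the second by its last. The terms therefore cancel except for the variation of $\psi$. To make this exact, insert
\[
Z_{s+h}=Z_s+\int_s^{s+h}Z_r\,dA_r+\int_s^{s+h}(Z_r-1)\,dr,\qquad F_{r-h}=F_r+\int_{r-h}^rF_s\,dA_s .
\]
Fubini's theorem gives the pathwise identity
\[
D=\int_0^tF_s\Big[(\psi_s-\psi_{s-h})Z_s+\int_s^{s+h}(\psi_s-\psi_{r-h})Z_r\,dA_r+\psi_s\int_s^{s+h}(Z_r-1)\,dr\Big]dA_s .
\]
Let $\omega_s=\sup_{s-h\le r\le s}|\psi_s-\psi_r|$. By \eqref{dZ}, $Z_s+\int_s^{s+h}Z_r\,dA_r\le Z_{s+h}+h$, and so
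\[
|D|\le\int_0^t\omega_se^{-A(0,s)}Z_{s+h}\,dA_s+3h\sup_s|\psi_s| .
\]
Using \eqref{sup}, and \eqref{dec1} with $Y=\omega$, we conclude that
\begin{equation}\label{S}
|\Theta(t)-\Theta(0)|\le S+C\delta^{1/2},\qquad S=\E\EE\int_0^t\omega_se^{-A(0,s)}W(\X_s)\,dA_s .
\end{equation}

\emph{Step 4: localization near the boundary.} Let $\rho=We^{-\ell/\delta}$. By Lemma~\ref{lemW}, both $\rho$ and $\rho^2$ are slowly varying. The measure $dA_s$ is carried by times at which $\X_s\in\partial U$. At such a time $s\in[ih,(i+1)h]$, \eqref{slow} gives
\[
W(\X_s)=\rho(\X_s)\le C\,\EE[\rho(\X_{(i+1)h})\mid\mathcal F_s].
\]
Let $\Omega_i$ be the oscillation of $\psi$ on $[(i-1)h,(i+1)h]$. Since $\omega_se^{-A(0,s)}$ and $A$ are adapted, we may remove the conditioning under the integral, and afterwards bound $\omega_s$ by $\Omega_i$. With the Cauchy--Schwarz inequality and $\xi_i^2\le\xi_i$, this yields
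\begin{equation}\label{CS}
S\le C\sum_{i=0}^{n-1}\E\EE\big[\xi_i\,\rho(\X_{(i+1)h})\,\Omega_i\big]\le C\sum_{i=0}^{n-1}\mu_i^{1/2}\sigma_i^{1/2},\qquad\sigma_i=\EE\big[\rho(\X_{(i+1)h})^2\,\Omega_i^2\big].
\end{equation}

To bound $\sigma_i$, run $\X$ backward from time $(i+1)h$. The reversed path is again a stationary reflected Brownian motion, and the weight $\rho^2$ is now evaluated at its starting point. Apply It\^o's formula to $\Psi$ along this path. There is no local time term because $\partial_\n\Psi=0$. We use Doob's inequality for the martingale part and the Cauchy--Schwarz inequality for the drift. Together with the symmetry of $P_r$ and the bound $P_r(\rho^2)\le C\rho^2$, these give
\begin{equation}\label{ito}
\sigma_i\le C\int_{(i-1)h}^{(i+1)h}\int_U\rho^2\Big(|\nabla\Psi|^2+h\,|(\Delta-\partial_s)\Psi|^2\Big)\,d\x\,ds .
\end{equation}

\emph{Step 5: summation.} Let $\En(s)=\<Hv(s),v(s)\>$. The spectral theorem gives
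\[
\|Hv(s)\|\le\frac1{t-s},\qquad\En(s)\le\frac1{t-s},\qquad\int_0^t\En(s)\,ds\le\frac12 .
\]
Integrating \eqref{layer} against $(2/\delta)e^{-2r/\delta}\,dr$, we obtain
\[
\int_U\rho^2|\nabla\varphi|^2\le C\delta\big(\En(s)+(t-s)^{-3/2}\big).
\]
By \eqref{q}, $W\Delta\varphi=-2\nabla W\cdot\nabla\varphi-q$, while $W\partial_s\varphi=Hv$. Lemma~\ref{lemW} then gives
\[
\rho\,|(\Delta-\partial_s)\Psi|\le C\delta^{-1}\rho|\nabla\varphi|+|q|+|Hv|+|\chi'||v| .
\]
On the support of $\chi$ we have $t-s\ge h$, so $h(t-s)^{-2}\le\delta(t-s)^{-3/2}$. Hence the inner integral in \eqref{ito} vanishes for $s\notin[0,t-h]$, and otherwise is at most
\[
C\big(\delta\,\En(s)+\delta(t-s)^{-3/2}+h\,\chi'(s)^2\big).
\]
Let $\En_i$ be the integral of $\En$ over $[(i-1)h,(i+1)h]\cap[0,t]$, so that $\sum_i\En_i\le1$. For $s\le\min((i+1)h,t-h)$ we have $t-s\ge(n-i)h/2$. The term containing $\chi'$ contributes $O(1)$, and only when $i\le1$ or $i\ge n-2$. Therefore
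\[
\sigma_i\le C\big(\delta\,\En_i+(n-i)^{-3/2}+1_{i\le1}\big).
\]
Inserting this in \eqref{CS} and using \eqref{mu},
\[
S\le C\delta^{1/2}\Big[\Big(\sum_i\mu_i\Big)^{1/2}\Big(\sum_i\En_i\Big)^{1/2}+\sum_{i=0}^{n-1}(i+1)^{-1/4}(n-i)^{-3/4}+1\Big]\le C\delta^{1/2}.
\]
By \eqref{S}, $|\<\bar u(t)-e^{-tH}f,g\>|\le C\delta^{1/2}$. Taking the supremum over $g$ completes the proof.
\end{proof}

\subsection{SDE example}\label{sde}

\begin{example}[The exponent is optimal]\label{sharp}
Let $\eps\le1/2$. Suppose that the whole boundary opens at the points of a Poisson process of rate $\lambda=\eps^{-1/2}$ and stays open for time $\eps$ after each point. That is, $k=\infty$ during these openings and $k=0$ otherwise. Then $\beta(\eps)=0$. We show that, for $f=1$ and \emph{every} deterministic $\tilde u\in L^2(U)$,
\begin{equation}\label{lower}
\E\|u(1)-\tilde u\|^2\ge c\sqrt\eps .
\end{equation}
It suffices to prove this lower bound for the variance of the mass $\mathcal M=\int_Uu(\x,1)\,d\x$.

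Let $B\subset[-\eps,1]$ be the set of $s$ such that $K$ increases during $[s,s+\eps]\cap[0,1]$, and put $\Lambda=\lambda|B|$. A path survives until time $1$ exactly when $B$ contains no Poisson point. If $\mathcal N$ is the number of points in $[-\eps,1]$, then $\operatorname{Cov}(\mathcal M,\mathcal N)=-\EE[\Lambda e^{-\Lambda}]$ and $\operatorname{Var}\mathcal N\le2\lambda$. Hence
\[
\operatorname{Var}\mathcal M\ge\tfrac12\sqrt\eps\,\big(\EE[\Lambda e^{-\Lambda}]\big)^2 .
\]
An increment of $K$ over time $\eps$ has first $\EE$-moment $|\partial U|\eps$. Its second moment is at most $2|\partial U|\eps\sup_\x\EE_\x K_\eps\le C\eps^{3/2}$. By the Cauchy--Schwarz inequality, $\EE\,1_{s\in B}\ge c\sqrt\eps$ for $s\in[0,1-\eps]$, so $\EE\Lambda\ge c$. By \eqref{touch} and the Markov property,
\[
\EE[1_{s\in B}1_{s'\in B}]\le C\sqrt\eps\,\min\big(1,\sqrt{\eps/|s-s'|}\big),
\]
so $\EE\Lambda^2\le C$. For a large constant $L$ we obtain $\EE[\Lambda e^{-\Lambda}]\ge e^{-L}(\EE\Lambda-\EE\Lambda^2/L)\ge c$, which proves \eqref{lower}.
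\end{example}

\section{Discussion}
A stationary boundary with short memory acts on diffusion like a fixed Robin boundary, whatever its fine structure. The single steady function $\bar w$ determines the Robin coefficient, and through it the moments of the concentration and the joint exit statistics of particles. Because the estimate is uniform, it also applies when several limits are taken together. For instance, the receptors in the Berg--Purcell problem \cite{BP} may simultaneously become small, numerous, and rapidly gated.

The result has limitations. For exponentially mixing gates, the choice of $\eps$ in Remark~\ref{rem1} contains a logarithm. This factor is absent from the bounded regime of \cite{AC}, and we have not determined whether it is needed in general. We have not treated switching of the differential operator, nonlocal boundary conditions, or domains with corners. Finally, Example~\ref{sharp} shows that fluctuations of size $\eps^{1/4}$ occur, but we have not identified their limiting law.

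\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}
We use the following standard bounds for the Neumann heat kernel. For $\x,\y\in\bar U$, $0<t\le1$, and $m\ge0$,
\begin{equation}\label{gauss}
p_t(\x,\y)\ge ct^{-d/2}e^{-C|\x-\y|^2/t},\qquad|\nabla_\x^mp_t(\x,\y)|\le C_mt^{-(d+m)/2}e^{-c|\x-\y|^2/t}.
\end{equation}
For $t\ge1$ we have $p_t\ge c$ and $|\nabla^m_\x p_t|\le C_m$. The two-sided bounds on $p_t$ can be found in \cite{GS}. The derivative bounds follow from them by local Schauder estimates at scale $\sqrt t$.

The next lemma says that the potential of a boundary source decreases into the domain, up to a small error.

\begin{lemma}\label{lemker}
For all $\x\in U$, $\y\in\partial U$, and $0\le a\le1$,
\[
\int_a^\infty e^{-t}\,\bb(\x)\cdot\nabla_\x p_t(\x,\y)\,dt\le C\ell(\x).
\]
\end{lemma}

\begin{proof}
Put $\zeta(t)=-\bb(\x)\cdot\nabla_\x p_t(\x,\y)/\ell(\x)$. We must show that $\int_a^\infty e^{-t}\zeta\,dt\ge-C$. If $\ell(\x)\le\ell_0$ and $\x'$ is the nearest boundary point to $\x$, then the Neumann condition gives
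\begin{equation}\label{hess}
\zeta(t)=-\int_0^1\nabla_\x^2p_t\big(\x'+s(\x-\x'),\y\big)[\bb(\x),\bb(\x)]\,ds .
\end{equation}
Use \eqref{hess} when $\ell(\x)\le\min(\sqrt t,\ell_0)$, and the gradient bound in \eqref{gauss} otherwise. This gives
\begin{equation}\label{zeta}
|\zeta(t)|\le Ct^{-d/2-1}e^{-c|\x-\y|^2/t}\quad(t\le1),\qquad|\zeta(t)|\le C\quad(t\ge1).
\end{equation}
With $r=|\x-\y|+\sqrt a$, it follows that $\int_a^\infty e^{-t}|\zeta|\,dt\le Cr^{-d}$. So it is enough to show that $\int_a^\infty e^{-t}\zeta\,dt>0$ whenever $r$ is less than some $r_0(U)>0$.

Suppose that this fails along a sequence with $r\to0$. For each term, choose coordinates in which $\y=0$ and the inward normal at $\y$ is the $d$-th coordinate vector. Passing to a subsequence, we may assume that $\x/r\to\z$ and $a/r^2\to\theta$, where $|\z|+\sqrt\theta=1$. The domains $r^{-1}U$ converge smoothly to a half-space, and the kernels $r^dp_{r^2t}(r\,\cdot\,,0)$ satisfy \eqref{gauss} uniformly. Along a further subsequence, these kernels converge with all derivatives, locally for $t>0$ and up to the boundary.

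The limit solves the Neumann heat equation in the half-space, has mass one, and obeys a Gaussian upper bound. Its even extension therefore has as initial data a point mass of size two at the origin. So the limit equals $2\mathcal G_t$, where $\mathcal G_t(\z)=(4\pi t)^{-d/2}e^{-|\z|^2/4t}$. By \eqref{hess}, $r^{d+2}\zeta(r^2t)\to\mathcal G_t(\z)/t$ for every $t>0$.

Either $|\x|/r\ge1/2$ or $a/r^2\ge1/4$. In both cases, \eqref{zeta} bounds $r^{d+2}|\zeta(r^2t)|$ on $a/r^2\le t\le1/r^2$ by the integrable function $Ct^{-d/2-1}e^{-c/t}$. The original times $t\ge1$ contribute $O(r^d)$ to the expression below. By dominated convergence,
\[
r^d\int_a^\infty e^{-t}\zeta(t)\,dt\longrightarrow\int_\theta^\infty\frac{\mathcal G_t(\z)}{t}\,dt>0,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Anagnostakis and F.~Colantoni, \emph{Quantitative averaging of Markov-modulated additive functionals and Wentzell boundary homogenization}, arXiv:2610.07380, 2026.

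\bibitem{BP} H.~C. Berg and E.~M. Purcell, \emph{Physics of chemoreception}, Biophys. J., 20 (1977), pp.~193--219.

\bibitem{BS} H.~P. Boas and E.~J. Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc., 103 (1988), pp.~172--176.

\bibitem{BL} P.~C. Bressloff and S.~D. Lawley, \emph{Moment equations for a piecewise deterministic PDE}, J. Phys. A, 48 (2015), 105001.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, pp.~45--93.

\bibitem{Col} F.~Colantoni, \emph{Time-dependent Robin heat equation via Markovian switching}, arXiv:2604.27901, 2026.

\bibitem{DG} G.~Dal~Maso and A.~Garroni, \emph{New results on the asymptotic behavior of Dirichlet problems in perforated domains}, Math. Models Methods Appl. Sci., 4 (1994), pp.~373--407.

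\bibitem{FL} J.~Filo and S.~Luckhaus, \emph{Homogenization of a boundary condition for the heat equation}, J. Eur. Math. Soc., 2 (2000), pp.~217--258.

\bibitem{FHY} A.~Friedman, C.~Huang, and J.~Yong, \emph{Effective permeability of the boundary of a domain}, Comm. Partial Differential Equations, 20 (1995), pp.~59--102.

\bibitem{GS} P.~Gyrya and L.~Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque, 336 (2011).

\bibitem{Law16} S.~D. Lawley, \emph{Boundary value problems for statistics of diffusion in a randomly switching environment: PDE and SDE perspectives}, SIAM J. Appl. Dyn. Syst., 15 (2016), pp.~1410--1433; arXiv:1602.07398.

\bibitem{Law26} S.~D. Lawley, \emph{Diffusive flux into a stochastically gated tube}, arXiv:2603.09841, 2026.

\bibitem{LK} S.~D. Lawley and J.~P. Keener, \emph{A new derivation of Robin boundary conditions through homogenization of a stochastically switching boundary}, SIAM J. Appl. Dyn. Syst., 14 (2015), pp.~1845--1867.

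\bibitem{LMR} S.~D. Lawley, J.~C. Mattingly, and M.~C. Reed, \emph{Stochastic switching in infinite dimensions with applications to random parabolic PDE}, SIAM J. Math. Anal., 47 (2015), pp.~3035--3063.

\bibitem{Pap} V.~G. Papanicolaou, \emph{The probabilistic solution of the third boundary value problem for second order elliptic equations}, Probab. Theory Related Fields, 87 (1990), pp.~27--77.

\bibitem{Sav} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal., 152 (1998), pp.~176--201.

\bibitem{Szabo} A.~Szabo, D.~Shoup, S.~H. Northrup, and J.~A. McCammon, \emph{Stochastically gated diffusion-influenced reactions}, J. Chem. Phys., 77 (1982), pp.~4484--4493.

\bibitem{ZS} H.-X. Zhou and A.~Szabo, \emph{Theory and simulation of stochastically-gated diffusion-influenced reactions}, J. Phys. Chem., 100 (1996), pp.~2597--2604.

\end{thebibliography}

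\end{document}
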